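\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\mto}{\multimap}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\opn}{\operatorname{opn}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Endo}{\operatorname{Endo}}
\newcommand{\Auto}{\operatorname{Auto}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\ext}[1]{\overline{\langle #1\rangle}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[The Conley index on finite spaces via trimming]
{The Conley index on finite topological spaces via trimming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
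We give a short proof of the theorem of Barmak, Mrozek, and Wanner that the
Conley index of a multivalued map on a finite topological space is
well-defined. An index pair is encoded by one closed and one open set, and a
single operation shrinks both sets without changing the index. Repeating the
operation always ends at the closure and the open hull of the invariant set.
The argument applies to every coefficient ring and every normal functor.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Conley's index~\cite{Con} describes an invariant set of a dynamical system
through the topology of a coarse enclosure, called an index pair. Enclosures are
much easier to find than invariant sets, and this is what makes the index useful.
It also means that every version of the theory must begin by showing that the
choice of enclosure does not matter. In discrete time even the homology of an
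index pair varies with the pair. The invariant is obtained from an endomorphism
of this homology, the index map, by applying a so-called normal functor.

Barmak, Mrozek, and Wanner~\cite{BMW} constructed such an index for lower
semicontinuous multivalued maps with closed and acyclic values on finite $T_0$
spaces. Their main theorem~\cite[Theorem~6.7]{BMW} says that it depends neither
on the isolating set nor on the index pair.\footnote{Statement numbers refer to
the arXiv version of~\cite{BMW}.} The purpose of this note is to prove that
theorem, under the same hypotheses, by a much shorter argument.

\subsection{Motivation}
The proof in~\cite{BMW} connects two given index pairs in five steps. To do so it
needs intersections of index pairs and of isolating sets, two ways of mixing
nested pairs, an interpolating sequence between nested pairs which share a
component, and the construction and comparison of standard index pairs. Each new
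pair has to be checked against the axioms.

None of these constructions is needed if one moves a single index pair towards a
destination which depends only on the invariant set~$S$. We encode the pair by a
closed set~$K$ and an open set~$U$ such that every arrow $x\to y$ of the map with
$x\in K$ and $y\in U$ lies in $K\cap U$. Then we replace~$K$ by the closure of
the heads of these arrows, and~$U$ by the open hull of their tails. This
operation, which we call trimming, only permutes the factors of the index map
cyclically, and so it preserves the index. It can stop only when~$K$ is the
closure and~$U$ is the open hull of~$S$. These two observations,
Lemmas~\ref{lem:trim} and~\ref{lem:cyclic}, carry the whole proof.

\subsection{Previous work}
For single-valued maps, independence of the index pair was established in various
forms by Robbin and Salamon~\cite{RS}, Mrozek~\cite{Mro}, Szymczak~\cite{Szy95},
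and Franks and Richeson~\cite{FR}. Multivalued maps on Hausdorff spaces are
treated, for example, in~\cite{BM}. For multivalued maps on finite spaces we know
of no proof other than the one in~\cite{BMW}, which follows the scheme
of~\cite{Mro,BM}.

Several ideas used below are borrowed. The passage from a product~$uv$ to~$vu$ is
the elementary equivalence of Williams~\cite{Wil}. It also drives the first step
of the proof in~\cite{BMW}, and the shrinking of a pair by forward images
in~\cite[Lemmas~5.10 and~5.11]{BMW} is a forerunner of one half of trimming.
Repeatedly deleting vertices without predecessor or successor is the usual way to
find the invariant part of a directed graph, see~\cite{Szy97}
and~\cite[Section~2.2]{LM}. Treating an index pair and the target of its index map
as one object is the idea behind index quadruples, see~\cite[Section~6]{BMMP}.
Morita~\cite{Mor} replaces index pairs by locally closed sets for single-valued
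maps on locally compact Hausdorff spaces, and his two conditions on such sets
resemble the two halves of our condition on arrows. Finally, the pair
$(\cl S,\cl S\setminus S)$ at which we arrive is familiar from combinatorial
multivector fields~\cite{LKMW}. What this note adds is the encoding by~$(K,U)$
and the trimming operation, which removes the choice of the isolating set and
that of the index pair at the same time.

\subsection{Outline}
Section~\ref{sec:prelim} contains the standard facts needed to define an index
map. In Section~\ref{sec:frames} we introduce the pairs~$(K,U)$, which we call
frames, and describe trimming. Section~\ref{sec:index} determines its effect on
homology and proves the theorem. Section~\ref{sec:props}, which is not needed for
that proof, shows that every isolated invariant set has an index pair, and
Section~\ref{sec:future} raises a question. No result of~\cite{BMW} is assumed.

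\section{Preliminaries}
\label{sec:prelim}

Throughout, $X$ is a finite $T_0$ space, ordered by $x\le y$ if $x\in\cl y$.
Closed sets are down-sets and open sets are up-sets. The smallest open set
containing~$A$ is denoted by~$\opn A$, and $A^c:=X\setminus A$. A pair
$P=(P_1,P_2)$ always consists of closed sets $P_2\subset P_1$. Inclusions and
images of pairs are understood componentwise.

Homology is singular homology with coefficients in a fixed ring~$R$. We use two
classical results. The homology of a finite $T_0$ space, or of a pair of such
spaces, is naturally isomorphic to that of its order complex, whose simplices are
the nonempty chains~\cite{McC}. Moreover, order-preserving maps $f\le g$ between
finite $T_0$ spaces are homotopic~\cite{Sto}.

With a closed set~$K$ and an open set~$U$ we associate the two pairs
\[
  \pr{K,U}:=(K,\,K\setminus U)
  \qquad\text{and}\qquad
  \ext{K,U}:=(K\cup U^c,\,U^c).
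\]
Both of them grow when~$K$ is enlarged or~$U$ is made smaller.

\begin{lem}[Excision]
\label{lem:exc}
The inclusion $\iota:\pr{K,U}\to\ext{K,U}$ induces an isomorphism in homology.
\end{lem}
\begin{proof}
A chain lies in a closed set if and only if its maximum does. Hence the relative
simplicial chain complexes of both pairs have the same basis, namely the chains
with maximum in $K\cap U$.
\end{proof}

We fix a multivalued map $F:X\mto X$ whose values are closed and acyclic, that is,
have the homology of a point. We assume that~$F$ is lower semicontinuous, which
means that $\{x \mid F(x)\subset C\}$ is closed for every closed set~$C$. If
$y\in F(x)$, we write $x\to y$ and speak of an \emph{arrow} with \emph{tail}~$x$
and \emph{head}~$y$. It is an arrow \emph{from~$A$ to~$B$} if $x\in A$ and
$y\in B$. Taking $C=F(x')$ shows that $F(x)\subset F(x')$ for $x\le x'$. As the
values are closed, we obtain
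\begin{equation}
\label{eq:mono}
  x\to y,\quad x\le x',\quad y'\le y
  \qquad\Longrightarrow\qquad x'\to y'.
\end{equation}

The action of~$F$ on homology is defined through its graph. For a closed set~$A$
let $\Gamma_A:=\{(x,y)\in A\times X \mid x\to y\}$, with coordinate
projections~$p_1$ and~$p_2$. The next lemma is known~\cite[Section~4]{BMW20}, and
we include the argument for completeness.

\begin{lem}[Projection of the graph]
\label{lem:graph}
For every pair~$P$ the map $p_1:(\Gamma_{P_1},\Gamma_{P_2})\to P$ induces an
isomorphism in homology.
\end{lem}
\begin{proof}
By the five lemma it suffices to treat $p_1:\Gamma_A\to A$ for closed~$A$. We use
induction on~$|A|$, the empty case being trivial. If~$A$ has a maximum~$x$,
then~$A$ is contractible, and $(z,y)\mapsto(x,y)$ retracts~$\Gamma_A$ onto
$\{x\}\times F(x)$. This map dominates the identity, so~$\Gamma_A$ is acyclic as
well. Otherwise~$A$ is a union of two smaller closed sets. The order complexes
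of~$A$ and~$\Gamma_A$ decompose accordingly, and the claim follows from the
Mayer--Vietoris sequence and the five lemma.
\end{proof}

Whenever $F(P)\subset Q$, one therefore has the homomorphism
\[
  F_*:=(p_2)_*(p_1)_*^{-1}:H_*(P)\to H_*(Q).
\]
Since both projections commute with inclusions, so does~$F_*$. Explicitly, if
$P\subset P'$, $F(P')\subset Q'$, and $Q'\subset Q$, then
$F_*:H_*(P)\to H_*(Q)$ equals the composition
\begin{equation}
\label{eq:nat}
  H_*(P)\longrightarrow H_*(P')\overset{F_*}{\longrightarrow}
  H_*(Q')\longrightarrow H_*(Q).
\end{equation}

\section{Index pairs and frames}
\label{sec:frames}

In this section we translate index pairs into the language of arrows and then
simplify them. No homology is involved.

\subsection{Isolated invariant sets and index pairs}
A \emph{path} is a finite sequence of points in which consecutive terms are joined
by arrows, and a \emph{full solution} is such a sequence indexed by~$\mathbb Z$.
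The set $\Inv A$ consists of all points on full solutions contained in~$A$,
and~$A$ is \emph{invariant} if $\Inv A=A$. Equivalently, each point of~$A$ has a
predecessor and a successor in~$A$. Clearly $\Inv A$ is the largest invariant
subset of~$A$. The following notions are those of~\cite{BMW}.

\begin{defn}[Isolating set, index pair]
An invariant set~$S$ is \emph{isolated}, with \emph{isolating set}~$N$, if~$N$ is
closed and
\begin{itemize}
\item[(IS1)] each path in~$N$ which begins and ends in~$S$ is contained in~$S$,
\item[(IS2)] $S\cap\cl(F(S)\setminus N)=\emptyset$.
\end{itemize}
An \emph{index pair} for~$S$ in~$N$ is a pair~$P$ with $P_1\subset N$ such that
\begin{itemize}
\item[(IP1)] $F(P_i)\cap N\subset P_i$ for $i=1,2$,
\item[(IP2)] $P_1\cap\cl(F(P_1)\setminus N)\subset P_2$,
\item[(IP3)] $\Inv(P_1\setminus P_2)=S$.
\end{itemize}
Its \emph{extended pair}~$\bar P$ is given by
$\bar P_i:=P_i\cup\cl(F(P_1)\setminus N)$.
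\end{defn}

\subsection{Frames}
Let~$K,K'$ be closed and let~$U,U'$ be open. The inclusion
$F(K)\subset K'\cup U^c$ says that all arrows from~$K$ to~$U$ have their heads
in~$K'$, and $F(K\setminus U')\subset U^c$ says that they have their tails
in~$U'$. Thus
\begin{equation}
\label{eq:arrows}
  F(\pr{K,U'})\subset\ext{K',U}
  \quad\Longleftrightarrow\quad
  \begin{array}{l}
    \text{every arrow from $K$ to $U$ has}\\
    \text{its head in $K'$ and its tail in $U'$.}
  \end{array}
\end{equation}
The case $K'=K$ and $U'=U$ leads to our central notion.

\begin{defn}[Frame]
A closed set~$K$ and an open set~$U$ form a \emph{frame}~$(K,U)$ if every arrow
from~$K$ to~$U$ has both ends in $K\cap U$, or equivalently, if
$F(\pr{K,U})\subset\ext{K,U}$. We call it a frame \emph{for~$S$} if
$\Inv(K\cap U)=S$.
\end{defn}

\begin{lem}[Index pairs are frames]
\label{lem:pair}
If~$P$ is an index pair for~$S$ in~$N$, then $K:=P_1$ and $U:=(\bar P_2)^c$ form
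a frame for~$S$ with $\pr{K,U}=P$ and $\ext{K,U}=\bar P$.
\end{lem}
\begin{proof}
We have $K\cup U^c=\bar P_1$, and $K\setminus U=P_1\cap\bar P_2=P_2$ by~(IP2).
This gives the two equalities. Condition~(IP1) yields $F(P)\subset\bar P$, so
$(K,U)$ is a frame. It is a frame for~$S$ by~(IP3), because
$K\cap U=P_1\setminus P_2$.
\end{proof}

\subsection{Trimming}
In view of~\eqref{eq:arrows}, there is a smallest choice of~$K'$ and~$U'$ for
which~$F$ maps $\pr{K,U'}$ into $\ext{K',U}$.

\begin{defn}[Trimming]
The \emph{trimming}~$(K',U')$ of a frame~$(K,U)$ is given by
\begin{align*}
  K'&:=\cl\,\{\text{heads of arrows from $K$ to $U$}\},\\
  U'&:=\opn\,\{\text{tails of arrows from $K$ to $U$}\}.
\end{align*}
\end{defn}

\begin{lem}[Properties of trimming]
\label{lem:trim}
Let~$(K,U)$ be a frame for~$S$.
\begin{itemize}
\item[(i)] Its trimming is a frame for~$S$ with $K'\subset K$ and $U'\subset U$.
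\item[(ii)] If $(K',U')=(K,U)$, then $K=\cl S$, $U=\opn S$, and $K\cap U=S$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The heads and tails in question lie in $K\cap U$, so $K'\subset K$ and
$U'\subset U$. An arrow from~$K'$ to~$U'$ is then an arrow from~$K$ to~$U$, and
hence its tail lies in~$U'$ and its head in~$K'$. Therefore $(K',U')$ is a frame.
Every point of~$S$ is both the head and the tail of an arrow in
$S\subset K\cap U$. This gives $S\subset K'\cap U'\subset K\cap U$, and
consequently $\Inv(K'\cap U')=S$.

(ii) Let $x\in K\cap U$. Since $x\in K'$ and $x\in U'$, there are arrows
$v_1\to w_1$ and $v_2\to w_2$ from~$K$ to~$U$ with $v_2\le x\le w_1$. Their ends
lie in $K\cap U$, and~\eqref{eq:mono} gives $v_1\to x\to w_2$. Thus $K\cap U$ is
invariant and equals~$S$. All heads and tails now lie in~$S$, so
$K=K'\subset\cl S$ and $U=U'\subset\opn S$. The reverse inclusions follow from
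$S\subset K\cap U$.
\end{proof}

\section{Definition of the Conley index}
\label{sec:index}

We now attach an index map to each frame and show that a normal functor cannot
distinguish it from the index map of the trimming.

\subsection{The index map}
Lemmas~\ref{lem:exc} and~\ref{lem:graph} justify the following definition.

\begin{defn}[Index map]
The \emph{index map} of a frame~$(K,U)$ is the endomorphism
$I_{K,U}:=\iota_*^{-1}F_*$ of $H_*\pr{K,U}$, where
\[
  H_*\pr{K,U}\overset{F_*}{\longrightarrow}H_*\ext{K,U}
  \overset{\iota_*}{\longleftarrow}H_*\pr{K,U}.
\]
\end{defn}

In~\cite[Definition~6.3]{BMW}, the index map of an index pair~$P$ is
$I_P:=\iota_*^{-1}F_*$, with both maps going from $H_*(P)$ to $H_*(\bar P)$. For
the frame of Lemma~\ref{lem:pair} we therefore have the equality $I_P=I_{K,U}$.

\subsection{Normal functors}
Let $\Mod$ be the category of graded $R$-modules with maps of degree zero. The
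objects of $\Endo(\Mod)$ are the endomorphisms $g:A\to A$ in~$\Mod$, and a
morphism from~$g$ to~$h$ is a map~$u$ with $ug=hu$. The automorphisms form the
full subcategory $\Auto(\Mod)$. A functor~$L$ on $\Endo(\Mod)$ is \emph{normal}
if, for every object~$g$, it sends the morphism~$g$ from~$g$ to itself to an
isomorphism. We fix a normal functor $L:\Endo(\Mod)\to\Auto(\Mod)$ and write
$g\sim h$ if~$L$ takes the objects~$g$ and~$h$ to isomorphic objects. The only
property of~$L$ we need is the following standard one,
cf.~\cite[Proposition~6.5]{BMW}.

\begin{prop}[Exchange of factors]
\label{prop:swap}
For all maps $u:A\to B$ and $v:B\to A$ in~$\Mod$ one has $vu\sim uv$.
\end{prop}
\begin{proof}
The map~$u$ is a morphism from~$vu$ to~$uv$, and~$v$ is a morphism in the opposite
direction. By normality both $L(v)L(u)$ and $L(u)L(v)$ are invertible, and hence
so is~$L(u)$.
\end{proof}

\subsection{The Conley index}
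It remains to factor the index map.

\begin{lem}[Trimming preserves the index]
\label{lem:cyclic}
If $(K',U')$ is the trimming of a frame~$(K,U)$, then $I_{K,U}\sim I_{K',U'}$.
\end{lem}
\begin{proof}
Inclusions induce the commutative square
\[
\begin{CD}
  H_*\pr{K',U} @>{a}>> H_*\pr{K,U}\\
  @V{b'}VV @VV{b}V\\
  H_*\pr{K',U'} @>{a'}>> H_*\pr{K,U'}.
\end{CD}
\]
By~\eqref{eq:arrows} the map~$F$ sends $\pr{K,U'}$ into $\ext{K',U}$, so we may
define
\[
  f:=\iota_*^{-1}F_*:H_*\pr{K,U'}\to H_*\pr{K',U}.
\]
Apply~\eqref{eq:nat} to the two sequences
\begin{align*}
  \pr{K,U}&\subset\pr{K,U'}\overset{F}{\mto}\ext{K',U}\subset\ext{K,U},\\
  \pr{K',U'}&\subset\pr{K,U'}\overset{F}{\mto}\ext{K',U}\subset\ext{K',U'}.
\end{align*}
Since the isomorphisms~$\iota_*$ commute with inclusions, we obtain
$I_{K,U}=afb$ and $I_{K',U'}=b'fa'$. Two applications of
Proposition~\ref{prop:swap} now give
\[
  I_{K,U}=(af)\,b\;\sim\;baf\;=\;a'b'f\;\sim\;(b'f)\,a'=I_{K',U'}.
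  \qedhere
\]
\end{proof}

This brings us to the main result.

\begin{thm}[Well-definedness of the Conley index]
\label{thm:main}
Let~$X$ be a finite $T_0$ space, let $F:X\mto X$ be lower semicontinuous with
closed and acyclic values, and let~$L$ be a normal functor. Suppose that~$P$ is an
index pair for an isolated invariant set~$S$ in an isolating set~$N$. Then
$(\cl S,\opn S)$ is a frame, and
\[
  L\bigl(H_*(P),I_P\bigr)\;\cong\;
  L\bigl(H_*(\cl S,\cl S\setminus S),\,I_{\cl S,\opn S}\bigr).
\]
In particular, the isomorphism type of $L(H_*(P),I_P)$ depends neither on~$N$ nor
on~$P$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:pair}, $I_P$ is the index map of a frame for~$S$. Trim this
frame repeatedly. Lemma~\ref{lem:trim}(i) shows that this produces a decreasing
sequence of frames for~$S$, and as~$X$ is finite, we reach a frame equal to its
own trimming. By Lemma~\ref{lem:trim}(ii) this frame is $(\cl S,\opn S)$, and
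$\pr{\cl S,\opn S}=(\cl S,\cl S\setminus S)$. Applying Lemma~\ref{lem:cyclic} at
each step gives $I_P\sim I_{\cl S,\opn S}$.
\end{proof}

The isomorphism type in the theorem is the \emph{homological Conley index}
of~$S$. The following example shows the procedure at work.

\begin{ex}[A repelling edge]
Let $X=\{A,B,C,AB,BC\}$ be the face poset of an interval with two edges, and put
\[
  F(A)=\{A\},\qquad F(B)=F(C)=F(BC)=\{C\},\qquad F(AB)=X.
\]
Then $P=(X,\{A,B,C\})$ is an index pair for $S=\{AB\}$ in $N=X$. Its homology
is~$R^2$ in degree one, generated by the two oriented edges, and the index map is
given by $AB\mapsto AB+BC$ and $BC\mapsto 0$. The associated frame and its
successive trimmings are
\[
  (X,\{AB,BC\}),\qquad (X,\{AB\}),\qquad (\{A,B,AB\},\{AB\}).
\]
The first step removes the generator~$BC$, and the second leaves the homology
unchanged. The last frame is $(\cl S,\opn S)$, and its index map is the identity
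of~$R$ in degree one.
\end{ex}

\section{Properties of isolated invariant sets}
\label{sec:props}

To define the index of every isolated invariant set one also needs at least one
index pair. Existence is proved in~\cite[Theorem~5.5]{BMW}, within any given
isolating set. For the definition a single pair is enough, and
Theorem~\ref{thm:main} suggests which one to take.

\begin{prop}[Isolation in terms of arrows]
An invariant set~$S$ is isolated if and only if every arrow from~$\cl S$
to~$\opn S$ has both ends in~$S$. In this case $\cl S$ is an isolating set
for~$S$, and $(\cl S,\cl S\setminus S)$ is an index pair for~$S$ in~$\cl S$.
\end{prop}
\begin{proof}
Let~$N$ isolate~$S$. Condition~(IS2) means that $F(S)\cap\opn S\subset N$, and
together with $S\subset F(S)$ this implies $\cl S\subset N$. Consider an arrow
$x\to y$ with $x\le s$ and $y\ge s'$ for some $s,s'\in S$. By~\eqref{eq:mono} we
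have $y\in F(s)\cap\opn S\subset N$. Choose $t,t'\in S$ with $t\to s$ and
$s'\to t'$. Then $t\to x\to y\to t'$ is a path in~$N$, again by~\eqref{eq:mono},
and~(IS1) gives $x,y\in S$.

Conversely, assume the condition on arrows. It implies
$F(\cl S)\cap\opn S\subset S$. As $\cl S\subset F(S)$, we get
$\cl S\cap\opn S=S$, so $\cl S\setminus S$ is closed. Moreover,
$F(\cl S)\setminus\cl S$ lies in the closed set $(\opn S)^c$, and therefore its
closure misses~$S$. This proves~(IS2) and~(IP2) for $N=\cl S$. No arrow leads from
$\cl S\setminus S$ to~$S$, which proves~(IS1) and~(IP1). Finally, (IP3) is the
invariance of~$S$.
\end{proof}

\section{Future work and open problems}
\label{sec:future}

The authors of~\cite{BMW} ask whether their theory extends to a class of maps large
enough to model all combinatorial vector fields. The proof above separates what
such an extension would have to supply. Acyclicity enters only through the
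existence of maps~$F_*$ which commute with inclusions, while the end point of
trimming is identified using only~\eqref{eq:mono}. It would be interesting to know
how far each of these two assumptions can be relaxed.

\end{document}
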